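\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}

\title{Regular additive complements of the squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B13, 11B34}
\keywords{Additive complements, squares, thin bases, Hensel's lemma}

\begin{document}
\begin{abstract}
We prove that, for every $0<c\le1/36$, there is an increasing sequence of nonnegative integers $a_n=cn^2+O(n)$ such that every positive integer has the form $a_n+x^2$. We also give an explicit additive complement of the squares with fewer than $4.6\sqrt N$ elements up to $N$, for every $N\ge1$. This lowers van Doorn's bound $6.66\ldots$ in a problem of Erd\H os.
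\end{abstract}

\maketitle

\section{Introduction}
For a set $A$ of nonnegative integers, write $A(N)=|A\cap[0,N]|$, and list the elements of $A$ as $a_1<a_2<\cdots$. We call $A$ an \emph{additive complement of the squares} if every sufficiently large integer equals $a+x^2$ for some $a\in A$ and some positive integer $x$. Counting pairs $(a,x)$ shows that such a set has $A(N)\ge(1-o(1))\sqrt N$.

Erd\H os \cite{Erdos} observed that $A(N)\ll\sqrt N$ is possible, and asked about the best constant; see \cite[Problem~33]{Bloom}.

\begin{question}[Erd\H os]\label{q:erdos}
How small can $\limsup_{N\to\infty}A(N)/\sqrt N$ be for an additive complement $A$ of the squares?
\end{question}

Moser \cite{Moser} was the first to improve the trivial lower bound. Cilleruelo \cite{Cilleruelo}, Habsieger \cite{Habsieger}, and Balasubramanian and Ramana \cite{BR} showed that every complement satisfies
\begin{equation}\label{eq:lower}
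 \liminf_{N\to\infty}\frac{A(N)}{\sqrt N}\ge\frac4\pi.
\end{equation}
The best earlier upper bound known to us is $2\varphi^{5/2}=6.66\ldots$, where $\varphi$ is the golden ratio. It is due to van Doorn and is recorded in \cite[Problem~33]{Bloom}. Our first theorem improves this bound.

\begin{theorem}\label{thm:constant}
Let
\begin{equation}\label{eq:sets}
 B=\bigcup_{k\ge1}\{3^kj,\ 2\cdot3^kj:\ j=0,1,\ldots,3^k\},
 \qquad A=B+\{0,1,2\}.
\end{equation}
Then every positive integer is the sum of an element of $A$ and a positive square, and
\[
 A(N)<\frac{13}{2\sqrt2}\sqrt N\qquad\text{for every integer }N\ge1.
\]
Here $13/(2\sqrt2)=4.596\ldots$.
\end{theorem}

A set with $A(N)\sim(4/\pi)\sqrt N$ gives each integer one representation $a+x^2$ on average. Green asked whether such a set can be a complement; see \cite{ChenFang}.

\begin{question}[Green]\label{q:green}
Is there an additive complement of the squares with $a_n=\frac{\pi^2}{16}n^2+o(n^2)$?
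\end{question}

Chen and Fang \cite{ChenFang} showed that the error term here cannot be very small. Ding \cite{Ding} strengthened their result by proving that every complement satisfies
\[
 \limsup_{n\to\infty}\frac{\frac{\pi^2}{16}n^2-a_n}{n}\ge\frac\pi4.
\]

Question~\ref{q:green} raises a more basic one: can a complement satisfy $a_n\sim cn^2$ for any positive constant $c$? We know of no earlier example. The classical complements of size $O(\sqrt N)$ contain blocks of $\gg\sqrt N$ consecutive integers below $N$ for arbitrarily large $N$, so $A(N)/\sqrt N$ does not converge. Our second theorem answers this question affirmatively.

\begin{theorem}\label{thm:regular}
Fix $0<c\le1/36$. There is an increasing sequence of nonnegative integers with
\[
 a_n=cn^2+O_c(n)
\]
such that every positive integer is the sum of a term of the sequence and a positive square.
\end{theorem}

Cassels \cite{Cassels} constructed additive bases of order two with $a_n=cn^2+O(n)$. Theorem~\ref{thm:regular} shows that the same regularity is possible when one summand is required to be a square. The argument extends to all polynomials, with weaker constants.

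\begin{theorem}\label{thm:polynomial}
Let $f\in\Z[x]$ have degree $d\ge2$ and positive leading coefficient. There is a constant $C_f$ such that, for every $C\ge C_f$, some set $A$ of nonnegative integers satisfies
\[
 A(N)=CN^{1-1/d}+O_{f,C}(1),
\]
and every sufficiently large integer equals $a+f(x)$ for some $a\in A$ and some positive integer $x$.
\end{theorem}

We do not settle Questions~\ref{q:erdos} and~\ref{q:green} themselves. By \eqref{eq:lower} and the theorems above, the infimum in Question~\ref{q:erdos} lies between $4/\pi$ and $13/(2\sqrt2)$. The supremum of the constants $c$ for which $a_n\sim cn^2$ is possible lies between $1/36$ and $\pi^2/16$.

\medskip
\noindent\textbf{Notation.}
The letter $N$ denotes a nonnegative integer, and $p$ denotes a prime. We write $X+Y=\{x+y:x\in X,\ y\in Y\}$. Implied constants are absolute unless a subscript indicates otherwise.

\medskip
\noindent\textbf{Organization.}
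Section~\ref{sec:outline} describes the method. Section~\ref{sec:cover} shows that the set in \eqref{eq:sets} is a complement, and Section~\ref{sec:count} counts its elements to prove Theorem~\ref{thm:constant}. Theorems~\ref{thm:regular} and~\ref{thm:polynomial} are proved in Sections~\ref{sec:regular} and~\ref{sec:polynomial}, respectively.

\section{Outline of the proof}\label{sec:outline}
To represent $n$ using a block of consecutive integers starting at $y$, one takes $x=\lfloor\sqrt{n-y}\rfloor$. This makes $n-y-x^2$ small in absolute value, which is why the resulting complements are clustered.

We make the remainder small in the $3$-adic sense instead. After subtracting $0$, $1$, or $2$, we may assume that $n\equiv1\pmod3$. Then $n$ has a square root $x<m/2$ modulo every power $m$ of $3$. For a suitable $m$ of order $\sqrt n$, the remainder $n-x^2$ is a nonnegative multiple of $m$ of size $O(m^2)$. There are only $O(m)$ such numbers, and they are evenly spaced.

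Two refinements give the constant in Theorem~\ref{thm:constant}. First, we use the last modulus for which the remainder is nonnegative. Second, when both $x$ and $m-x$ leave nonnegative remainders, one of those remainders is even, so the other can be omitted.

The even spacing also shows that the complement has at most $6(\sqrt z-\sqrt y)+O(1)$ elements in any interval $(y,z]$. We can therefore add elements greedily until its counting function is $C\sqrt N+O(1)$, for any prescribed $C\ge6$.

\section{Square roots modulo powers of three}\label{sec:cover}
We use Hensel's lemma in the following standard form.

\begin{lemma}\label{lem:hensel}
Let $f\in\Z[x]$, and let $n,x_0$ be integers with $f(x_0)\equiv n\pmod p$ and $p\nmid f'(x_0)$. For every $k\ge1$, there is exactly one residue class $x$ modulo $p^k$ such that $x\equiv x_0\pmod p$ and $f(x)\equiv n\pmod{p^k}$.
\end{lemma}

For the rest of this section and the next, $A$ and $B$ are the sets in \eqref{eq:sets}. Thus $B$ is the union, over $m=3^k$ with $k\ge1$, of the multiples of $m$ in $[0,m^2]$ and the multiples of $2m$ in $[0,2m^2]$.

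\begin{proposition}\label{prop:cover}
Every positive integer $n\equiv1\pmod3$ is the sum of an element of $B$ and a positive square.
\end{proposition}

\begin{proof}
Since $0\in B$, we may assume that $n$ is not a square. By Lemma~\ref{lem:hensel}, for each $k\ge1$ the congruence $x^2\equiv n\pmod{3^k}$ has exactly two solutions. They are $\pm x_k$ for a unique integer $x_k$ with $0<x_k<3^k/2$.

We have $x_1^2=1<n$. Moreover, if $x_k^2<n$, then $3^k\le n-x_k^2<n$. Hence there is a largest $k\ge1$ with $x_k^2<n$. Set $m=3^k$ and $x=x_k$.

Since $x_{k+1}\equiv\pm x\pmod m$ and $0<x_{k+1}<3m/2$, we have
\[
 x_{k+1}\in\{x,\ m-x,\ m+x\}.
\]
The maximality of $k$ therefore gives
\begin{equation}\label{eq:window}
 x^2<n<x_{k+1}^2\le(m+x)^2.
\end{equation}

\emph{Case 1: $n<(m-x)^2$.}
The number $n-x^2$ is a multiple of $m$, and
\[
 0<n-x^2<m^2-2mx<m^2.
\]
Thus $n-x^2\in B$.

\emph{Case 2: $n>(m-x)^2$.}
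Both $b=n-x^2$ and $b'=n-(m-x)^2$ are multiples of $m$. By \eqref{eq:window} and $x<m/2$,
\[
 0<b'<b<m^2+2mx<2m^2.
\]
Their difference $m(m-2x)$ is odd, so one of them is even. Since $m$ is odd, that one is a multiple of $2m$, and hence belongs to $B$. Both $x$ and $m-x$ are positive, so the proof is complete.
\end{proof}

\section{The counting function}\label{sec:count}
Define a function $H$ on $[9,\infty)$ as follows. For $m=3^k$ with $k\ge1$, set
\[
 H(y)=
 \begin{cases}
 \dfrac{5m}6+\dfrac{2y}{3m},& m^2\le y\le2m^2,\\[8pt]
 \dfrac{3m}2+\dfrac{y}{3m},& 2m^2\le y\le9m^2.
 \end{cases}
\]
The formulas agree at all common endpoints, since
\begin{equation}\label{eq:endpoints}
 H(m^2)=\frac{3m}2,\qquad
 H(2m^2)=\frac{13m}6,\qquad
 H(9m^2)=\frac{3(3m)}2.
\end{equation}
Thus $H$ is continuous and piecewise linear.

\begin{lemma}\label{lem:count}
For every $N\ge9$, we have $H(N)-2<B(N)<H(N)$.
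\end{lemma}

\begin{proof}
Fix $m=3^k$ with $k\ge1$, and consider the interval $(m^2,9m^2]$. In the union defining $B$, indices below $k$ contribute nothing to this interval. The index $k$ contributes the multiples of $2m$ up to $2m^2$. The index $k+1$ contributes all multiples of $3m$, and larger indices contribute nothing new.

First suppose that $N=m^2+sm$, where $0\le s\le m$ is real. Since $m\equiv3\pmod6$, the number $m(m+j)$ is divisible by $2m$ or $3m$ exactly when $j\equiv0,1,3,5\pmod6$. Therefore
\[
 B(N)-B(m^2)=\#\{1\le j\le s:j\equiv0,1,3,5\ (\mathrm{mod}\ 6)\}
 =\frac{2s}3+E(s).
\]
The function $E$ has period $6$. Inspecting one period gives $-4/3<E(s)\le1/3$ and $E(3)=0$. In particular, $E(m)=0$. Also, $H(N)-H(m^2)=2s/3$.

Next suppose that $N=2m^2+3sm$, where $0\le s\le7m/3$. Since $3m$ divides $2m^2$, we have
\[
 B(N)-B(2m^2)=\lfloor s\rfloor,\qquad H(N)-H(2m^2)=s.
\]
These agree at $s=7m/3$, which is an integer.

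It follows that $B(N)-H(N)$ takes the same value at $m^2$, $2m^2$, and $9m^2$. Since $B\cap[0,9]=\{0,3,6,9\}$ and $H(9)=9/2$, induction on $k$ shows that this value is always $-1/2$. The two computations now give
\[
 -\frac{11}6<B(N)-H(N)\le-\frac16\qquad(N\ge9).\qedhere
\]
\end{proof}

Every element of $B$ is divisible by $3$, so the blocks $\{b,b+1,b+2\}$ with $b\in B$ are disjoint. Consequently,
\begin{equation}\label{eq:AB}
 3B(N)-2\le A(N)\le3B(N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Given a positive integer $n$, choose $t\in\{0,1,2\}$ with $n-t\equiv1\pmod3$. Then $n-t\ge1$. Proposition~\ref{prop:cover} gives $n=(b+t)+x^2$ with $b\in B$ and $x\ge1$, and $b+t\in A$.

On each interval where $H$ is linear, $H(y)/\sqrt y$ has the form $\alpha/\sqrt y+\beta\sqrt y$ with $\alpha,\beta>0$. This is a convex function of $\sqrt y$, so its maximum occurs at an endpoint. By \eqref{eq:endpoints},
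\[
 \frac{H(y)}{\sqrt y}\le\max\left\{\frac32,\frac{13}{6\sqrt2}\right\}
 =\frac{13}{6\sqrt2}.
\]
Lemma~\ref{lem:count} and \eqref{eq:AB} give the required bound for $N\ge9$. For $1\le N\le8$, it follows from $A(N)\le N+1\le4\sqrt N$.
\end{proof}

\begin{remark}
Taking $N=2\cdot9^k$ shows that $\limsup A(N)/\sqrt N=13/(2\sqrt2)$ for this set. A better constant therefore requires a different set.
\end{remark}

\section{A regular complement}\label{sec:regular}
The next lemma turns an upper bound on all intervals into an asymptotic formula for a larger set.

\begin{lemma}\label{lem:padding}
Let $G(y)=Cy^\alpha$, where $C>0$ and $0<\alpha<1$. Let $K\ge0$, and suppose that a set $T$ of nonnegative integers satisfies
\begin{equation}\label{eq:interval}
 T(z)-T(y)\le G(z)-G(y)+K
\end{equation}
for all integers $0\le y\le z$. Then $T$ is contained in a set $T'$ of nonnegative integers with
\[
 T'(N)=G(N)+O_{C,\alpha,K}(1).
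\]
\end{lemma}

\begin{proof}
Put $0$ in $T'$. For $n=1,2,\ldots$ in turn, put $n$ in $T'$ exactly when $n\in T$ or $T'(n-1)<G(n)$.

For the upper bound, fix $N$. Let $y$ be the largest integer in $[1,N]$ with $T'(y-1)<G(y)$, or let $y=0$ if there is none. Then $T'(y)\le G(y)+1$, and $T'$ agrees with $T$ on $(y,N]$. Inequality~\eqref{eq:interval} gives
\[
 T'(N)=T'(y)+T(N)-T(y)\le G(N)+K+1.
\]

For the lower bound, write $D(n)=G(n)-T'(n)$. Choose $n_0=n_0(C,\alpha)$ so that $G(n)-G(n-1)\le1$ for all $n>n_0$, and let $n>n_0$. If $T'(n-1)<G(n)$, then $n\in T'$, and so $D(n)\le D(n-1)$. Otherwise $D(n)\le0$. Since $D(n)\le G(n_0)$ for $n\le n_0$, induction gives $D(n)\le G(n_0)$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
For $m^2<y<2m^2$, we have $H'(y)\sqrt y\le2\sqrt2/3<1$. For $2m^2<y<9m^2$, we have $H'(y)\sqrt y\le1$. Since $H$ is continuous, integration gives
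\[
 H(z)-H(y)\le2(\sqrt z-\sqrt y)\qquad(9\le y\le z).
\]
By Lemma~\ref{lem:count} and \eqref{eq:AB}, the set $A$ in \eqref{eq:sets} therefore satisfies
\[
 A(z)-A(y)\le6(\sqrt z-\sqrt y)+O(1)
\]
for all integers $0\le y\le z$. The elements below $9$ are absorbed in the error term.

Set $C=c^{-1/2}\ge6$. Lemma~\ref{lem:padding}, with $\alpha=1/2$, gives a set $A'\supseteq A$ such that $A'(N)=C\sqrt N+O_c(1)$. By Theorem~\ref{thm:constant}, every positive integer is the sum of an element of $A'$ and a positive square. If $a_n$ is the $n$th element of $A'$, then
\[
 n=A'(a_n)=C\sqrt{a_n}+O_c(1),
\]
and hence $a_n=cn^2+O_c(n)$.
\end{proof}

\section{General polynomials}\label{sec:polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Choose an integer $x_0$ with $f'(x_0)\ne0$, a prime $p\nmid f'(x_0)$, and a positive integer $M$ such that $|f(x)|\le Mx^d$ for all $x\ge1$. Set $L=2Mp^d$ and $y_k=Lp^{kd}$, and define
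\[
 B_f=\bigcup_{k\ge1}\{b\in\Z:0\le b\le y_k,\ p^k\mid b\},
 \qquad T=B_f+\{0,1,\ldots,p-1\}.
\]

We first prove the covering property. Let $n\ge Mp^d+p$. Choose $t\in\{0,\ldots,p-1\}$ so that $n'=n-t$ is congruent to $f(x_0)$ modulo $p$, and let $k\ge1$ be the largest integer with $Mp^{kd}\le n'$. By Lemma~\ref{lem:hensel}, there is an integer $1\le x\le p^k$ with $f(x)\equiv n'\pmod{p^k}$. Since $|f(x)|\le Mp^{kd}\le n'$, we have
\[
 0\le n'-f(x)\le2n'<2Mp^{(k+1)d}=y_k.
\]
Thus $n'-f(x)\in B_f$, and so $n-f(x)\in T$.

We next count the elements of $T$. For $k\ge2$, the elements of $B_f$ in $(y_{k-1},y_k]$ are exactly the multiples of $p^k$, and both endpoints are divisible by $p^k$. Define $\rho(s)=p^{-k}$ on this interval, and put $\rho(s)=0$ for $0\le s\le y_1$. Each complete interval is counted exactly by the integral of $\rho$, so
\[
 B_f(N)=\int_0^N\rho(s)\,ds+O_f(1).
\]
Every element of $B_f$ is divisible by $p$, which gives $T(N)=pB_f(N)+O_f(1)$. Moreover, $\rho(s)\le(L/s)^{1/d}$ for all $s>0$. Hence, for integers $0\le y\le z$,
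\[
 T(z)-T(y)\le C_f\bigl(z^{1-1/d}-y^{1-1/d}\bigr)+O_f(1),
 \qquad C_f=\frac{d}{d-1}\,pL^{1/d}.
\]
For any $C\ge C_f$, Lemma~\ref{lem:padding} with $\alpha=1-1/d$ now gives the required set $A\supseteq T$.
\end{proof}

\end{document}
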